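\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\MTC}{\mathrm{MTC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\lra}{\longrightarrow}

\title[Topological complexity of elliptic spaces]{Topological complexity of elliptic spaces:\\ the contribution of even homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
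We show that the rational topological complexity of a rationally elliptic space can be smaller than the total rank of its homotopy groups, by an arbitrarily large amount. If the rational Hurewicz map is injective in even degrees, we prove that it is at least the rank of the odd homotopy plus one third of the rank of the even homotopy. This bound already holds for module topological complexity, and for that invariant the constant $1/3$ is optimal. The total rank is a lower bound for all formal, coformal and two-stage elliptic spaces. The proofs use the symmetry of the diagonal filtration on the minimal model of $X\times X$.
\end{abstract}

\maketitle

\section{Introduction}

Sullivan's minimal models \cite{Su} turn several numerical invariants of spaces into invariants of filtered algebras. The basic example is the description of the rational Lusternik--Schnirelmann category $\cat_0$ by the word length filtration, due to F\'elix and Halperin \cite{FH1}. It is particularly effective for \textit{elliptic} spaces, the simply connected spaces whose rational homotopy and rational cohomology are both finite dimensional. For such a space $X$, put
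$$p=\dim\pi_{\od}(X)\otimes\QQ,\qquad q=\dim\pi_{\ev}(X)\otimes\QQ.$$
Then $q\leq p\leq\cat_0(X)$, and $\cat_0(X)=p$ if $X$ is coformal (see \cite{Ha}, \cite{FH1}). Hence the category accounts for all the odd homotopy, but it need not account for the even homotopy. For instance, all spheres have category $1$.

Farber's topological complexity \cite{Fa}, the sectional category of the diagonal $X\to X\times X$, does distinguish odd from even spheres. In its normalized form it takes the value $1$ on the former and $2$ on the latter. In both cases this is $p+q$. Write $\TC_0(X)$ for the topological complexity of the rationalization of $X$. Jessup, Murillo and Parent \cite{JMP} proved that $\TC_0(X)=p$ whenever $q=0$. Hamoun, Rami and Vandembroucq \cite{HRV1} obtained the equality $\TC_0(X)=p+q$ for several families of coformal elliptic spaces, and their upper bound in \cite{HRV2} gives $\TC_0(X)\leq p+q$ for all those which are pure. These results raise the question of whether the inequality
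\begin{equation}\tag{$*$}
\TC_0(X)\ \geq\ \dim\pi_*(X)\otimes\QQ
\end{equation}
holds for every elliptic space. Since $\cat_0\leq\TC_0$, it does hold up to a factor $2$.

In this paper we answer the question in the negative. We construct an elliptic space with total homotopy rank $27$ and $\TC_0=25$, and others for which the difference is arbitrarily large. All of them have the rational homotopy type of closed manifolds. We also prove a substitute for $(*)$. If the rational Hurewicz map of $X$ is injective in even degrees, as it is in our examples, then
\begin{equation}\tag{$**$}
\TC_0(X)\ \geq\ \MTC(X)\ \geq\ p+\tfrac13\,q.
\end{equation}
Here $\MTC$ is the module topological complexity of \cite{FGKV} and \cite{JMP}. The second inequality is an equality for spaces with $q$ arbitrarily large.

Two limitations should be stated. We prove that $1/3$ is the optimal constant for $\MTC$, whereas for $\TC_0$ we only prove that the optimal constant lies between $1/3$ and $3/4$. Also, we do not decide whether $(**)$ holds without the assumption on the Hurewicz map.

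Our starting point is Carrasquel-Vera's description of $\TC_0$ by the powers of the ideal of the diagonal \cite{Ca}. To estimate the position of the fundamental class in this filtration we use Gysin sequences. This is a familiar method for the word length filtration, and our lower bounds are counterparts of the estimates for $\cat_0$ by Ghorbal--Jessup \cite{GJ}, Lechuga--Murillo \cite{LM} and Lupton \cite{Lu}. The additional ingredient is the interchange of the two factors of $X\times X$, which forces the differential to move along the diagonal filtration in steps of even length.

\medskip

The paper is organized as follows. In Section 2 we recall the diagonal filtration and express $\MTC$ in terms of the fundamental class. We deduce that the module topological complexity of an elliptic space has the parity of its dimension (Corollary \ref{parity}). We then give a criterion for the equality $\TC_0=\MTC$ in the presence of a second grading (Proposition \ref{range}).

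Section 3 contains the lower bounds. The only terms of the differential that can cause a loss in our argument are those with exactly one even factor. If the even generators are cocycles and each such term has at least $2j$ odd factors, we show in Theorem \ref{lower} that
$$\MTC(X)\ \geq\ p+\frac{2j-1}{2j+1}\,q.$$
The case $j=1$ is $(**)$. In Theorem \ref{classes} we deduce that $(*)$ holds for formal, coformal and two-stage elliptic spaces.

In Section 4 we show that this bound is attained for every $j\geq1$ (Theorem \ref{sharp}). The examples are obtained from the Koszul complex of all quadratic forms in $2j+1$ variables, by killing an $\SL_{2j+1}$-stable space of cycles with linear coefficients. The counterexamples to $(*)$ follow in Theorem \ref{counter}.

\section{The Diagonal Filtration}

In this section we reduce the computation of module topological complexity to a question about a single cohomology class, and we compare it with $\TC_0$. All algebras are commutative differential graded algebras over $\QQ$. Spaces are simply connected and of finite type. We refer to \cite{FHT} for Sullivan algebras and semifree modules.

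\subsection{Elliptic algebras}

\begin{nada}\label{elliptic}
Let $A=(\Lambda V,d)$ be a minimal Sullivan algebra, with $V$ finite dimensional and concentrated in degrees $\geq2$. We denote by $v_1,\dots,v_p$ and $a_1,\dots,a_q$ homogeneous bases of $V^{\od}$ and $V^{\ev}$. The algebra $A$ is \textit{elliptic} if $H(A)$ is finite dimensional. It is \textit{pure} if $dV^{\ev}=0$ and $dV^{\od}\subset\QQ[V^{\ev}]$. We use two results of Halperin (\cite{Ha}, see also Sections 32 and 38 of \cite{FHT}).
\begin{enumerate}
\item[(E$_1$)] Let $f_i$ be the image of $dv_i$ in $A/(V^{\od})=\QQ[a_1,\dots,a_q]$. Then $A$ is elliptic if and only if $\QQ[a_1,\dots,a_q]/(f_1,\dots,f_p)$ is finite dimensional.
\item[(E$_2$)] If $A$ is elliptic, then $H(A)$ satisfies Poincar\'e duality in dimension
$$n=\sum_{i=1}^p|v_i|-\sum_{i=1}^q(|a_i|-1).$$
In particular $n\equiv p+q \pmod 2$.
\end{enumerate}
A \textit{fundamental cocycle} of an algebra is a cocycle whose class spans the highest non-zero cohomology group.
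\end{nada}

\subsection{Retractions}

\begin{nada}\label{diagonal}
Let $B=A\otimes A$. For $w\in A$ put
$$w^+=\tfrac12(w\otimes1+1\otimes w),\qquad w^-=\tfrac12(w\otimes1-1\otimes w).$$
Then $d(w^\pm)=(dw)^\pm$ and $B=\Lambda(V^+\oplus V^-)$. The kernel $I$ of the multiplication $B\to A$ is the ideal generated by $V^-$. The \textit{diagonal length} of a monomial of $B$ is its number of factors in $V^-$. Thus the differential ideal $I^k$ is spanned by the monomials of diagonal length at least $k$.

The interchange $\sigma$ of the two factors of $B$ commutes with $d$, and multiplies a monomial of diagonal length $k$ by $(-1)^k$. Therefore, for every $w\in V$,
\begin{equation}\label{even}
\text{the monomials of $dw^+$ have even diagonal length, and those of $dw^-$ odd.}
\end{equation}
\end{nada}

Factor the projection $B\to B/I^{m+1}$ as a relative Sullivan algebra followed by a quasi-isomorphism,
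$$B\lra P_m=B\otimes\Lambda M\stackrel{\sim}{\lra}B/I^{m+1}.$$
By a \textit{retraction} we mean a chain map $P_m\to B$ which is the identity on $B$.

\begin{teo}[\cite{Ca}, see also \cite{JMP}]\label{carrasquel}
Let $A$ be the minimal model of $X$. Then $\TC_0(X)$ is the least $m$ for which there is a retraction $P_m\to B$ of algebras.
\end{teo}

\begin{defi}[cf.\ \cite{JMP}, \cite{FGKV}]
The \textit{module topological complexity} $\MTC(X)=\MTC(A)$ is the least $m$ for which there is a retraction $P_m\to B$ of $B$-modules.
\end{defi}

In particular $\MTC(X)\leq\TC_0(X)$.

\subsection{The fundamental class}

The next result is a form of a theorem of Carrasquel-Vera, Kahl and Vandembroucq. We include its short proof.

\begin{prop}[cf.\ \cite{CKV}]\label{top}
Let $A$ be elliptic of dimension $n$ and let $m\geq0$. The following are equivalent:
\begin{enumerate}[(1)]
\item There is a retraction $P_m\to B$ of $B$-modules.
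\item The ideal $I^{m+1}$ contains no fundamental cocycle of $B$.
\item There is a linear form $\tau$ on $B$, supported in degree $2n$, which vanishes on $dB+I^{m+1}$ but not on the fundamental cocycles.
\end{enumerate}
Hence $\MTC(A)$ is the largest $k$ such that $I^k$ contains a fundamental cocycle of $B$.
\end{prop}

\begin{proof}
If (1) holds, then $H(B)\to H(B/I^{m+1})$ is injective, which gives (2). If (2) holds, a fundamental cocycle does not lie in $dB+I^{m+1}$, which gives (3).

Assume (3). Then $\tau$ factors through $B/I^{m+1}$, and so it extends to a form $\widetilde\tau$ on $P_m$ which vanishes on boundaries. The rule $w\mapsto\widetilde\tau(w\cdot-)$ defines a morphism of $B$-modules from $P_m$ to the graded dual of $B$, shifted by $2n$. Its restriction to $B$ is a quasi-isomorphism, by Poincar\'e duality. Since $P_m$ is a semifree extension of $B$, the identity of $B$ extends to a lift $P_m\to B$ of this morphism up to homotopy. This proves (1).
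\end{proof}

\begin{cor}\label{parity}
Let $A$ and $A'$ be elliptic, and let $n$ be the dimension of $A$. Then:
\begin{enumerate}[(1)]
\item $\MTC(A)\equiv n\equiv p+q\pmod2$.
\item $\MTC(A\otimes A')=\MTC(A)+\MTC(A')$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $k=\MTC(A)$ and let $\Omega\in I^k$ be a fundamental cocycle. The involution $\sigma$ acts on $H^{2n}(B)=H^n(A)\otimes H^n(A)$ by $(-1)^n$. Hence $\Omega+(-1)^n\sigma\Omega$ is a fundamental cocycle in $I^k$, and all its monomials have diagonal length congruent to $n$ modulo $2$. If $k\not\equiv n$, it lies in $I^{k+1}$, contradicting Proposition \ref{top}. This proves (1).

For (2), the inequality $\geq$ is obtained by multiplying fundamental cocycles. The inequality $\leq$ is obtained by taking the tensor product of two forms as in Proposition \ref{top}(3).
\end{proof}

Assertion (2) is a special case of the product formula of \cite{CPV}.

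\subsection{Second gradings}

A \textit{second grading} of $A=(\Lambda V,d)$ is a grading of the graded vector space $V$ by integers $\geq1$, extended multiplicatively, for which $d$ has degree $1$. We denote the second degree of $w$ by $\|w\|$. The difference $|w|-\|w\|$ is preserved by $d$, so it is a weight decomposition in the sense of \cite{Su}.

\begin{prop}\label{range}
Assume that the minimal model $A$ of an elliptic space $X$ has a second grading, and let $c$ be the second degree of its fundamental class. If $\MTC(X)>c$, then $\TC_0(X)=\MTC(X)$.
\end{prop}

\begin{proof}
Let $m=\MTC(X)$. The ideal $I$ is homogeneous for both gradings. So we may choose $P_m=B\otimes\Lambda M$ to be a minimal relative Sullivan algebra with a well-ordered bihomogeneous basis of $M$, in such a way that $P_m\to B/I^{m+1}$ preserves both gradings.

We claim that $M$ is concentrated in second degrees $\geq m$. The augmentation ideal $\overline B$ of $B$ lies in second degrees $\geq1$, and $I^{m+1}$ lies in second degrees $\geq m+1$. The normalized bar construction then shows that $\Tor^B(\QQ,I^{m+1})$ lies in second degrees $\geq m+1$. By the long exact sequence, the reduced part of
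$$H(\Lambda M,\bar d)=\Tor^B(\QQ,B/I^{m+1})$$
lies in second degrees $\geq m$. Suppose that some basis element $z$ of $M$ has $\|z\|<m$, and take the first one. Then $\bar dz$ has second degree $\leq m$. It is a sum of products of at least two earlier generators, and these products have second degree $\geq2m>m$. Hence $\bar dz=0$. By minimality $z$ is not a boundary, a contradiction. The claim follows.

Let $\eta:P_m\to B$ be a retraction of modules. After replacing $\eta$ by its component of weight zero, we may assume that it preserves both gradings. We construct inductively a bihomogeneous retraction of algebras $\varphi$ such that $\varphi(z)=\eta(z)$ for every basis element $z$ with $\|z\|<2c$. Assume that $\varphi$ is defined on the generators preceding $z$.

If $\|z\|<2c$, then $\|dz\|\leq2c<2m$. By the claim and by minimality, $dz\in B\oplus(\overline B\otimes M)$, and $dz$ only involves earlier generators of second degree $\leq\|z\|$. Hence $\varphi(dz)=\eta(dz)=d\eta(z)$, and we let $\varphi(z)=\eta(z)$.

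If $\|z\|\geq2c$, then $\varphi(dz)$ is a cocycle of second degree $>2c$. By Poincar\'e duality, $H(B)$ vanishes in these second degrees. We let $\varphi(z)$ be any bihomogeneous primitive of $\varphi(dz)$.

By Theorem \ref{carrasquel} we obtain $\TC_0(X)\leq m$.
\end{proof}

\section{Lower Bounds}

By Proposition \ref{top}, a lower bound for $\MTC$ amounts to a fundamental cocycle of large diagonal length. We obtain such a cocycle by starting with the product of all the odd generators of $B$, and restoring the even generators one at a time.

\subsection{Algebras whose even generators are cocycles}

\begin{lem}\label{gysin}
Let $C$ be an algebra whose highest non-zero cohomology group is one-dimensional, of degree $N$. Let $a\in C$ be a cocycle of positive even degree which is not a zero divisor. Then the highest non-zero cohomology group of $C/(a)$ is one-dimensional, of degree $N+|a|-1$. If $\xi\in C$ lifts a fundamental cocycle of $C/(a)$, then $d\xi/a$ is a fundamental cocycle of $C$.
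\end{lem}

\begin{proof}
In the exact sequence
$$H^i(C)\lra H^i(C/(a))\stackrel{\delta}{\lra}H^{i+1-|a|}(C)\stackrel{a}{\lra}H^{i+1}(C)$$
the outer terms vanish for $i\geq N+|a|-1$. The connecting map is given by $\delta[\xi]=[d\xi/a]$.
\end{proof}

\begin{defi}
Let $j\geq1$. A minimal algebra $(\Lambda V,d)$ satisfies \textit{condition} $(\mathrm H_j)$ if $dV^{\ev}=0$ and every monomial of $dv_1,\dots,dv_p$ with exactly one even factor has at least $2j$ odd factors.
\end{defi}

The monomials of $dv_i$ are decomposable and have an even number of odd factors. Hence $(\mathrm H_1)$ just says that $dV^{\ev}=0$. The generators of the minimal model of $X$ can be chosen in this way if and only if the rational Hurewicz map of $X$ is injective in even degrees. A pure algebra satisfies $(\mathrm H_j)$ for all $j$.

\begin{teo}\label{lower}
If an elliptic algebra $A$ satisfies $(\mathrm H_j)$, then
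$$\MTC(A)\ \geq\ p+\frac{2j-1}{2j+1}\,q.$$
\end{teo}

\begin{proof}
Put $x_i=a_i^+$ and $y_i=a_i^-$. These are cocycles of $B$. For $0\leq k\leq q$ let
$$C_k=B/(x_1,\dots,x_q,\,y_{k+1},\dots,y_q).$$
As a graded algebra, $C_k$ is free on $y_1,\dots,y_k$ and the $2p$ odd generators $v_i^\pm$. By Lemma \ref{gysin} and (E$_2$), the highest non-zero cohomology group of $C_0$ has degree
$$2n+2\sum(|a_i|-1)=2\sum|v_i|.$$
Hence $\xi_0=\prod_iv_i^+v_i^-$ is a fundamental cocycle of $C_0$. For $k\geq1$, regard $\xi_{k-1}$ as an element of $C_k$ which does not involve $y_k$, and let
$$\xi_k=d\xi_{k-1}/y_k\in C_k.$$
By Lemma \ref{gysin}, $\xi_k$ is a fundamental cocycle of $C_k$.

Assign weights to the generators by
$$\mathrm{wt}(y_i)=\mathrm{wt}(v_i^-)=2j+1,\qquad\mathrm{wt}(v_i^+)=2,$$
and extend them additively to monomials. Let $g$ be an odd generator of $C_k$ and let $\mu$ be a monomial of $dg$ which is divisible by $y_k$. We claim that
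\begin{equation}\label{gain}
\mathrm{wt}(\mu)\geq\mathrm{wt}(g)+4j.
\end{equation}
By \eqref{even} there are three cases.
\begin{enumerate}[(i)]
\item $g=v_i^+$. Then $\mu$ has diagonal length at least $2$, so $\mathrm{wt}(\mu)\geq4j+2$.
\item $g=v_i^-$ and $\mu$ has diagonal length at least $3$. Then $\mathrm{wt}(\mu)\geq6j+3$.
\item $g=v_i^-$ and $\mu$ has diagonal length $1$. Since the $x_l$ vanish in $C_k$, the monomial $\mu$ is the product of $y_k$ with some of the $v_l^+$. It arises from a monomial of $dv_i$ with exactly one even factor. By $(\mathrm H_j)$ it has at least $2j$ odd factors, so $\mathrm{wt}(\mu)\geq6j+1$.
\end{enumerate}
This proves \eqref{gain}.

Since $\xi_{k-1}$ does not involve $y_k$, only such monomials $\mu$ contribute to $d\xi_{k-1}=y_k\xi_k$. Therefore, in passing from $\xi_{k-1}$ to $\xi_k$, the least weight of a monomial increases by at least $4j-(2j+1)=2j-1$. So every monomial of $\xi_q$ has weight at least
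$$(2j+3)p+(2j-1)q.$$
The generators $v_i^+$ are odd, so together they contribute at most $2p$ to the weight of a monomial. Hence every monomial of $\xi_q$ has diagonal length at least $p+\frac{2j-1}{2j+1}q$.

Finally, apply Lemma \ref{gysin} to restore $x_1,\dots,x_q$ in the same way. Neither $d$ nor division by $x_i$ lowers the diagonal length. We obtain a fundamental cocycle of $B$ satisfying the same bound, and the result follows from Proposition \ref{top}.
\end{proof}

\begin{rmk}\label{smallq}
Under $(\mathrm H_1)$, Theorem \ref{lower} and Corollary \ref{parity} give $\MTC(A)\geq p+q$ whenever $q\leq2$. We will see that this fails for $q=3$.
\end{rmk}

\subsection{Formal, coformal and two-stage spaces}

\begin{lem}\label{oddbase}
Let $A=(\Lambda V,d)$ be elliptic, and let $U\subset V^{\od}$ be a graded subspace such that $dU\subset\Lambda U$. Then $A'=A/(U)$ is elliptic and
$$\MTC(A)\geq\dim U+\MTC(A').$$
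\end{lem}

\begin{proof}
The algebra $A'$ is minimal, and it is elliptic by (E$_1$). Let $B'=A'\otimes A'$, and let $\theta$ be the product of the elements $u^+u^-$, where $u$ runs over a basis of $U$. Then $\theta$ is a cocycle of diagonal length $\dim U$. Multiplication by $\theta$ identifies $B'$ with the subcomplex $\theta B$ of $B$, and by (E$_2$) the fundamental class of $B'$ has degree $2n-|\theta|$.

Filter $B/\theta B$ by the degree in $\Lambda(U^+\oplus U^-)$. The graded pieces are sums of copies of $B'$, shifted by at most $|\theta|-3$. Hence $H(B/\theta B)$ vanishes in degrees $>2n-3$, and $H^{2n}(\theta B)\cong H^{2n}(B)$. Thus multiplication by $\theta$ sends fundamental cocycles of $B'$ to fundamental cocycles of $B$. We conclude by Proposition \ref{top}.
\end{proof}

A minimal algebra is \textit{two-stage} if $V=V_0\oplus V_1$, with $dV_0=0$ and $dV_1\subset\Lambda V_0$. A space is \textit{coformal} if it has a minimal model with quadratic differential.

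\begin{teo}\label{classes}
Let $X$ be an elliptic space which is formal, or coformal, or has a two-stage minimal model. Then
$$\TC_0(X)\geq\MTC(X)\geq\dim\pi_*(X)\otimes\QQ.$$
\end{teo}

\begin{proof}
If the minimal model $A$ is pure, let $j$ tend to infinity in Theorem \ref{lower}. By Lemma \ref{oddbase}, it suffices in general to find $U\subset V^{\od}$ such that $dU\subset\Lambda U$ and $A/(U)$ is pure.

If $A$ is two-stage, take $U=V_0^{\od}$. In the quotient the differentials of all generators lie in $\QQ[V_0^{\ev}]$, so those of the even generators vanish. This covers the formal case as well, since formal elliptic spaces have two-stage models by \cite{FH2}.

Assume that $d$ is quadratic. It is then dual to the bracket of the finite dimensional graded Lie algebra $L=\pi_*(\Omega X)\otimes\QQ$, and $L_{\od}$ is dual to $V^{\ev}$. By (E$_1$) the quadrics $f_i$ have no common non-trivial zero. This means that $[y,y]\neq0$ for every non-zero $y\in L_{\od}$.

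Put $T_1=L_{\od}$ and $T_{k+1}=[T_1,T_k]$, so that $[T_k,T_l]\subset T_{k+l}$. Suppose that $T_3\neq0$, and let $k\geq3$ be the largest odd integer with $T_k\neq0$. Then $T_l=0$ for all $l\geq k+2$. A non-zero element $y\in T_k\subset L_{\od}$ then satisfies $[y,y]\in T_{2k}=0$, which is impossible. Hence $T_3=0$.

It follows that $L'=T_1\oplus T_2$ is an ideal of $L$, and that $T_2$ is central in $L'$. Let $U\subset V^{\od}$ be the annihilator of $L'$. Since $L'$ is an ideal, $dU\subset\Lambda U$. The quotient $A/(U)$ is the cochain algebra of $L'$, which is pure.
\end{proof}

\section{Spaces of Small Topological Complexity}

We now show that case (iii) in the proof of Theorem \ref{lower} produces an actual loss. We begin with a pure algebra and kill a space of cocycles which are linear in the even generators. The action of a special linear group reduces the computation to the coefficient of one monomial.

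\subsection{The algebras}

\begin{nada}
Fix $j\geq1$, and put $q=2j+1$ and $\kappa=q(q-1)/2$. Let $E$ be a vector space with basis $a_1,\dots,a_q$, placed in degree $2$. Let
$$K=\Lambda(E\oplus S^2E),$$
where $S^2E$ is placed in degree $3$. For $\ell,\ell'\in E$, denote by $v_{\ell\ell'}$ the corresponding generator, and write $v_{ik}=v_{a_ia_k}$. The differential is given by $dE=0$ and $dv_{\ell\ell'}=\ell\ell'$.

Since $a_1^2,\dots,a_q^2$ is a regular sequence, sending each $v_{ii}$ to zero defines a quasi-isomorphism
$$\pi:K\lra\QQ[a_1,\dots,a_q]/(a_1^2,\dots,a_q^2)\otimes\Lambda(v_{ik}:i<k).$$
Thus $K$ is elliptic, and by (E$_2$) its dimension is $n_K=2q+3\kappa$. In this degree the target of $\pi$ is spanned by $a_1\cdots a_q\prod_{i<k}v_{ik}$. The differential of $K$ lowers the number of odd factors by one, so this number defines a grading of $H(K)$. The fundamental class has $q$ even factors and $\kappa$ odd factors.
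\end{nada}

\begin{nada}\label{defA}
For $\ell\in E$ let
$$z_\ell=\sum_{i=1}^q(-1)^{i-1}\,a_i\;v_{\ell a_1}\cdots\widehat{v_{\ell a_i}}\cdots v_{\ell a_q}\ \in K^{3q-1}.$$
We have $\ell z_\ell=d(v_{\ell a_1}\cdots v_{\ell a_q})$, so $z_\ell$ is a cocycle. These cocycles are classical. They span one of the summands in the description of $H(K)$ by J\'ozefiak, Pragacz and Weyman \cite{JPW}.

The map $\ell\mapsto z_\ell$ is a homogeneous polynomial map of degree $q-1$, and $gz_\ell=z_{g\ell}$ for $g\in\SL(E)$. Let $U$ be a copy of $S^{q-1}E$ placed in the odd degree $3q-2$. There is a unique linear map $d:U\to K^{3q-1}$ sending $\ell^{q-1}$ to $z_\ell$ for all $\ell$. We define
$$A_j=(K\otimes\Lambda U,d).$$
This is a minimal algebra on which $\SL(E)$ acts by automorphisms. It is elliptic by (E$_1$) and it satisfies $(\mathrm H_j)$. It has $q$ even generators and $p=q+\kappa+r$ odd generators, where $r=\dim U=\binom{2q-2}{q-1}$.
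\end{nada}

\subsection{An obstruction}

Let $B_K=K\otimes K$, with its diagonal ideal $I_K$ and the diagonal action of $\SL(E)$. Put
$$x_i=a_i^+,\qquad y_i=a_i^-,\qquad s_{ik}=v_{ik}^+,\qquad t_{ik}=v_{ik}^-.$$
Then $dx_i=dy_i=0$ and
\begin{equation}\label{dst}
ds_{ik}=x_ix_k+y_iy_k,\qquad dt_{ik}=x_iy_k+y_ix_k.
\end{equation}
We write $z=z_{a_1}$.

\begin{lem}\label{obstruction}
Let $\Omega\in I_K^{2q+\kappa}$ be an $\SL(E)$-invariant cocycle of degree $2n_K$. If
$$z^-\,\Omega\in d\big(I_K^{2q+\kappa+1}\big),$$
then $\Omega$ is exact in $B_K$.
\end{lem}

\begin{proof}
Decompose $\Omega$ according to the number of odd factors. Each component satisfies the hypotheses, and all components are exact except possibly the one with $2\kappa$ odd factors. So we may assume that every monomial of $\Omega$ has $2\kappa$ odd factors, and hence $2q$ even factors.

Let $\Omega_0$ be the part of $\Omega$ which involves no $x_i$ and has diagonal length exactly $2q+\kappa$. Its monomials have degree $2q$ in the $y_i$, degree $\kappa$ in the $s_{ik}$ and degree $\kappa$ in the $t_{ik}$. It is $\SL(E)$-invariant.

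The map $\pi\otimes\pi$ kills the $s_{ii}$ and the $t_{ii}$. Hence it kills every monomial of degree $>\kappa$ in the $s_{ik}$, and every monomial of degree $>\kappa$ in the $t_{ik}$. Any remaining monomial of $\Omega$ has degree exactly $\kappa$ in the $t_{ik}$. Since its diagonal length is at least $2q+\kappa$, all of its $2q$ even factors are among the $y_i$. Therefore
$$(\pi\otimes\pi)(\Omega)=(\pi\otimes\pi)(\Omega_0).$$
As $\pi\otimes\pi$ is a quasi-isomorphism, it suffices to prove that $\Omega_0=0$.

Regard $\Omega_0$ as an equivariant polynomial function of $y\in E^*$, with values in the exterior algebra on the $s_{ik}$ and the $t_{ik}$. The group $\SL(E)$ is transitive on $E^*\setminus\{0\}$. So it suffices to prove that $\Omega_0$ vanishes at the point $e=(1,0,\dots,0)$. Note that $\Omega_0(e)$ is the coefficient of $y_1^{2q}$.

A monomial of $\Omega_0$ carries $2q+4\kappa=2q^2$ indices, counted with multiplicity. By invariance under the diagonal torus of $\SL(E)$, each of $1,\dots,q$ occurs exactly $2q$ times. Hence, in a monomial divisible by $y_1^{2q}$, no odd factor carries the index $1$. There are exactly $\kappa$ pairs $(i,k)$ with $2\leq i\leq k\leq q$. Therefore
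$$\Omega_0(e)=\lambda\prod_{2\leq i\leq k}s_{ik}\prod_{2\leq i\leq k}t_{ik}\qquad\text{for some }\lambda\in\QQ.$$

By \eqref{dst}, every monomial of an element of $d(I_K^{2q+\kappa+1})$ either involves some $x_i$ or has diagonal length at least $2q+\kappa+3$. So the part of $z^-\Omega$ which involves no $x_i$ and has diagonal length $2q+\kappa+1$ is zero. This part is $z(y,s)\,\Omega_0$, where $z(y,s)$ is obtained from $z$ by the substitution $a_i\mapsto y_i$, $v_{ik}\mapsto s_{ik}$. Evaluating at $e$, we find
$$s_{12}s_{13}\cdots s_{1q}\cdot\Omega_0(e)=0.$$
The left-hand side is $\lambda$ times a product of distinct odd generators. Hence $\lambda=0$.
\end{proof}

\subsection{The computation}

\begin{teo}\label{sharp}
For every $j\geq1$, the algebra $A_j$ of {\normalfont\ref{defA}} satisfies
$$\MTC(A_j)=p+q-2=p+\frac{2j-1}{2j+1}\,q.$$
Thus the bound of Theorem \ref{lower} is attained by $A_j$ and by all its tensor powers.
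\end{teo}

\begin{proof}
By Theorem \ref{lower} we have $\MTC(A_j)\geq p+q-2$. By Corollary \ref{parity} and Proposition \ref{top}, it remains to show that $I^{p+q}$ contains no fundamental cocycle of
$$B=A_j\otimes A_j=B_K\otimes\Lambda(U^+\oplus U^-).$$

Suppose that it does. The cocycles of $I^{p+q}$ in degree $2n$ form a finite dimensional algebraic representation of $\SL(E)$, which maps onto the trivial representation $H^{2n}(B)$. By complete reducibility there is an invariant fundamental cocycle $\xi\in I^{p+q}$.

Choose a basis $u_1,\dots,u_r$ of $U$ with $du_1=z$, so that $du_1^-=z^-$. Let $\theta_1$ be the product of all the $u_i^\pm$ other than $u_1^-$, and let $\theta=u_1^-\theta_1$. Write
$$\xi=\Omega\,\theta+\beta\,\theta_1+\cdots,\qquad\Omega,\beta\in B_K,$$
where the remaining terms involve other monomials in the $u_i^\pm$. The element $\theta$ is invariant and has degree $2n-2n_K$. Hence $\Omega$ is invariant and has degree $2n_K$. The diagonal lengths of $\theta$ and $\theta_1$ are $r$ and $r-1$, and $p+q=2q+\kappa+r$. Therefore
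$$\Omega\in I_K^{2q+\kappa}\qquad\text{and}\qquad\beta\in I_K^{2q+\kappa+1}.$$
The coefficients of $\theta$ and of $\theta_1$ in the equation $d\xi=0$ give
$$d\Omega=0,\qquad z^-\Omega+d\beta=0.$$
By Lemma \ref{obstruction} we have $\Omega=d\gamma$ for some $\gamma\in B_K$.

The cocycle $\xi-d(\gamma\theta)$ then lies in the subcomplex $B_K\otimes\Lambda^{<2r}(U^+\oplus U^-)$. This subcomplex has a finite filtration whose graded pieces are sums of copies of $B_K$, shifted by less than $|\theta|$. So it has no cohomology in degree $2n_K+|\theta|=2n$. Hence $\xi$ is exact, a contradiction.

The assertion on tensor powers follows from Corollary \ref{parity}.
\end{proof}

Finally we pass from $\MTC$ to $\TC_0$. The algebra $A_1$ has three generators of degree $2$, six of degree $3$ and six of degree $7$. It satisfies Poincar\'e duality in dimension $57$. Since $57$ is not divisible by $4$, Sullivan's realization theorem (\cite{Su}, Theorem 13.2) provides a closed simply connected smooth manifold $X$ with minimal model $A_1$.

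\begin{teo}\label{counter}
Let $k\geq1$ and $t>5k$. The elliptic manifold $Z=X^k\times(S^2)^t$ satisfies
$$\TC_0(Z)=13k+2t\qquad\text{and}\qquad\dim\pi_*(Z)\otimes\QQ=15k+2t.$$
In particular, $X\times(S^2)^6$ has total homotopy rank $27$ and rational topological complexity $25$.
\end{teo}

\begin{proof}
The total homotopy ranks of $X$ and $S^2$ are $15$ and $2$. By Theorem \ref{sharp} we have $\MTC(X)=13$. We also have $\MTC(S^2)=2$, by Theorem \ref{classes} and the equality $\TC_0(S^2)=2$. By Corollary \ref{parity},
$$\MTC(Z)=13k+2t.$$

Give the generators of $K$ second degree $1$, and give $U$ second degree $2$. Since each $z_\ell$ is cubic, this is a second grading of $A_1$. The fundamental class of $K$ has second degree $q+\kappa=6$. As in the last step of the proof of Theorem \ref{sharp}, the coefficient of $u_1\cdots u_6$ in a fundamental cocycle of $A_1$ is a fundamental cocycle of $K$. Hence the fundamental class of $A_1$ has second degree $6+12=18$.

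Give both generators of the minimal model of $S^2$ second degree $1$. The fundamental class of $Z$ then has second degree $c=18k+t$. Since $t>5k$ we have $\MTC(Z)>c$, and Proposition \ref{range} gives $\TC_0(Z)=\MTC(Z)$.
\end{proof}

\begin{cor}
Consider the elliptic spaces whose rational Hurewicz map is injective in even degrees. The largest constant $\alpha$ such that $\MTC\geq p+\alpha q$ for all of them is $1/3$. The largest constant $\alpha$ such that $\TC_0\geq p+\alpha q$ for all of them satisfies $1/3\leq\alpha\leq3/4$.
\end{cor}

\begin{proof}
The first assertion, and the lower bound in the second, follow from Theorems \ref{lower} and \ref{sharp} with $j=1$. The manifold $Z$ of Theorem \ref{counter} has $p=12k+t$ and $q=3k+t$, and its minimal model satisfies $(\mathrm H_1)$. For $t=5k+1$ we obtain
$$\frac{\TC_0(Z)-p}{q}=\frac{6k+1}{8k+1},$$
which tends to $3/4$ as $k$ tends to infinity.
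\end{proof}

\end{document}
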